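\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\p}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\FFbar}{\overline{\FF}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Infinite torsion over large algebraic fields via eigenvalue multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

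\begin{abstract}
Let $A$ be a non-zero abelian variety over a number field $K$. Zywina proved that $A$ has infinitely many torsion points over the fixed field of almost every element of $\Gal(\Kbar/K)$, as Geyer and Jarden had conjectured. We give a short proof of this theorem. An elementary count, valid in an arbitrary finite matrix group, replaces both Serre's description of the mod $\ell$ Galois images by reductive groups and the Lang--Weil estimates.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ with algebraic closure $\Kbar$, and give $\Gal_K=\Gal(\Kbar/K)$ its Haar probability measure. Write $\Kbar(\sigma)$ for the subfield of $\Kbar$ fixed by an element $\sigma\in\Gal_K$. A non-zero abelian variety over $K$ has finitely many torsion points over $K$ and infinitely many over $\Kbar$. In 1978, Geyer and Jarden \cite{GJ78} conjectured that a random field $\Kbar(\sigma)$ behaves like $\Kbar$ in this respect, and they verified this for elliptic curves. They later proved it for every abelian variety after a suitable finite extension of $K$ \cite{GJ05}. The need for an extension was removed by Zywina \cite{Zyw16}, and it is his theorem that we reprove here.

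\begin{thm}[Zywina]\label{T:main}
If $A$ is a non-zero abelian variety over a number field $K$, then the set of $\sigma\in\Gal_K$ for which $A(\Kbar(\sigma))$ has infinite torsion subgroup has measure $1$.
\end{thm}

The conjecture was made for all finitely generated fields. Jarden and Petersen \cite{JP19} extended Zywina's argument to those of characteristic $0$. Positive characteristic is the subject of recent preprints by Hui and Zhou \cite{HZ26}, who treat a special case, and by Chen \cite{Che26}, who treats the general case and quotes \cite{JP19} for characteristic $0$.

\subsection{Galois representations}
From now on $A$ is fixed and $n=2\dim A$. For a prime $\ell$, a choice of basis of $A(\Kbar)[\ell]$ gives a representation
\[
\rho_\ell\colon \Gal_K\to\GL_n(\FF_\ell),
\]
and $A(\Kbar(\sigma))$ has a point of order $\ell$ exactly when $\det(I-\rho_\ell(\sigma))=0$. Like the earlier proofs, ours quotes Serre's independence theorem.

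\begin{thm}[Serre {\cite[Th\'eor\`emes 1 and $1'$, and \S3.1]{Ser13}}]\label{T:Serre}
For some finite Galois extension $L/K$, the image of $\Gal_L$ under $(\rho_\ell)_\ell$ is the full product $\prod_\ell\rho_\ell(\Gal_L)$.
\end{thm}

(Serre states this for the Tate modules, and it passes to their quotients modulo $\ell$. One can take for $L$ his field $k^{\mathrm{ind}}$, which is Galois by construction.) Our only other inputs are Weil's theorem on Frobenius eigenvalues, recalled in \S\ref{SS:Frobenius}, the Chebotarev density theorem, and basic algebraic number theory. With these we will prove the following.

\begin{prop}\label{P:key}
Let $L/K$ be any finite Galois extension and let $\beta\in\Gal_K$. There is a set $\calS$ of primes with $\sum_{\ell\in\calS}1/\ell=\infty$ such that, for all $\ell\in\calS$,
\[
\frac{|\{g\in\rho_\ell(\beta\Gal_L):\det(I-g)=0\}|}{|\rho_\ell(\beta\Gal_L)|}\geq\frac{1}{4^{n^2}\ell}.
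\]
\end{prop}

To deduce Theorem~\ref{T:main}, take $L$ as in Theorem~\ref{T:Serre} and choose $\sigma$ at random in a coset $\beta\Gal_L$, with respect to Haar measure rescaled to total mass $1$. A continuous surjective homomorphism of compact groups preserves Haar probability measure. So the matrices $\rho_\ell(\sigma)$ are independent, and each is uniformly distributed in $\rho_\ell(\beta\Gal_L)$. The events $\det(I-\rho_\ell(\sigma))=0$ are therefore independent, and their probabilities have infinite sum by Proposition~\ref{P:key}. By the second Borel--Cantelli lemma, almost surely infinitely many of them occur. Thus for almost all $\sigma\in\beta\Gal_L$, the group $A(\Kbar(\sigma))$ has points of infinitely many prime orders. Since $\Gal_K$ is a finite union of such cosets, Theorem~\ref{T:main} follows.

\subsection{Comparison with earlier work}
The deduction just given is Zywina's, and the difficulty lies in the lower bound. His proof of it starts from a second theorem of Serre: over a finite extension, the images of the $\rho_\ell$ have bounded index in the $\FF_\ell$-points of connected reductive groups containing the homotheties. He then splits these groups, bounds the equations of their maximal tori uniformly in $\ell$, shows that the components of a certain hypersurface in each split maximal torus are defined over $\FF_\ell$, and applies a uniform Lang--Weil estimate. Chen's count in positive characteristic \cite[\S\S2--3]{Che26} also rests on a large image theorem and on the structure of reductive groups.

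We need none of these steps. Let $m$ be the least multiplicity of an eigenvalue of a Frobenius element in the coset $\beta\Gal_L$. In \S\ref{S:counting} we show by linear algebra that the lower bound holds once a \emph{single} matrix in $\rho_\ell(\beta\Gal_L)$ has the eigenvalue $1$ with multiplicity exactly $m$. In \S\ref{S:proof} we find such a matrix among the powers of one Frobenius element.

Several ingredients have precedents. The idea of choosing an extremal Frobenius element and comparing it with the whole coset by Chebotarev's theorem is taken from \cite{Zyw16}, where a number of distinct roots is maximized. Our disjoint union of conjugates is modelled on the union over tori in that paper. Powers of a single Frobenius element are used in \cite{Che26}, and an elementary count with eigenspaces in a coset appears, for a different problem, in \cite[Lemma~3.1]{LS26}. Lemma~\ref{L:support} is a form of the uncertainty principle for finite groups, with its usual proof; see \cite{GGI05}. The use of Kummer extensions to control multiplicative orders goes back to Hasse \cite{Has66}, and general results of the same kind as Lemma~\ref{L:power} can be found in \cite{Per09}.

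\section{Counting matrices}\label{S:counting}

Eigenvalues of matrices over $\FF_\ell$ are taken in $\FFbar_\ell$. The multiplicity of an eigenvalue always means its multiplicity as a root of the characteristic polynomial.

\begin{lemma}\label{L:support}
Let $G$ be a subgroup of $\GL_n(\FF_\ell)$, and let $f$ be a polynomial over $\FF_\ell$ of degree at most $n^2$ in the matrix entries. If the set $Y=\{x\in G:f(x)\neq0\}$ is non-empty, then $|Y|\geq|G|/4^{n^2}$.
\end{lemma}

\begin{proof}
The functions $x\mapsto f(tx)$ on $G$, for $t\in G$, are given by polynomials of degree at most $n^2$ in $n^2$ variables. Their span therefore has a basis $f(t_1x),\dots,f(t_sx)$ with $s\leq\binom{2n^2}{n^2}\leq4^{n^2}$. At any point $x\in G$ some $f(tx)$ is non-zero, and hence so is some $f(t_ix)$. Thus $G=\bigcup_{i=1}^s t_i^{-1}Y$.
\end{proof}

\begin{thm}\label{T:counting}
Let $\ell>n$ be a prime, let $H$ be a subgroup of $\GL_n(\FF_\ell)$, and let $B\in\GL_n(\FF_\ell)$ normalize $H$. Suppose that for some integer $m\geq1$:
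\begin{enumerate}
\item[(a)] every eigenvalue of every element of $BH$ has multiplicity at least $m$;
\item[(b)] $1$ is an eigenvalue of $B$ of multiplicity exactly $m$.
\end{enumerate}
Then at least $|H|/(4^{n^2}\ell)$ elements of $BH$ have $1$ as an eigenvalue.
\end{thm}

\begin{proof}
Attach to each $g\in\GL_n(\FF_\ell)$ the pair of complementary $g$-stable subspaces
\[
D(g)=\big(\ker(g-I)^n,\ \im(g-I)^n\big).
\]
Write $D(B)=(W,W')$, so that $\dim W=m$ by (b). Define the groups
\[
C=\{h\in H:hW=W,\ hW'=W'\}\quad\text{and}\quad C_1=\{h\in C:\det(h|_W)=1\}.
\]
The quotient $C/C_1$ embeds in $\FF_\ell^\times$, so $|C_1|\geq|C|/\ell$.

In a basis adapted to $W\oplus W'$, each $g\in BC_1$ is block diagonal with blocks $g_1=g|_W$ and $g_2=g|_{W'}$. We have $\det g_1=1$, since $B|_W$ is unipotent. Let $x_1,\dots,x_m$ be the eigenvalues of $g_1$ and $y_1,\dots,y_{n-m}$ those of $g_2$, and put
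\begin{align*}
f(g)&=\det(I+g_1+\dots+g_1^{m-1})\cdot\det(g_1\otimes I-I\otimes g_2)\\
&=\prod_i(1+x_i+\dots+x_i^{m-1})\cdot\prod_{i,j}(x_i-y_j),
\end{align*}
where the second factor is $1$ if $m=n$. This is a polynomial in the entries of $g$ of degree at most $m(m-1)+m(n-m)\leq n^2$. For $g=B$, every $x_i$ equals $1$ and no $y_j$ does, so $f(B)\neq0$ because $\ell>m$. Lemma~\ref{L:support}, applied to $h\mapsto f(Bh)$ on $C_1$, shows that the set
\[
Y=\{g\in BC_1:f(g)\neq0\}
\]
has at least $|C|/(4^{n^2}\ell)$ elements.

We claim that $D(g)=(W,W')$ for all $g\in Y$. The eigenvalue $x_1$ of $g$ is not among the $y_j$, and it has multiplicity at least $m$ by (a). This forces $x_1=\dots=x_m$, and so $x_1^m=\det g_1=1$. Since $1+x_1+\dots+x_1^{m-1}\neq0$, we get $x_1=1$. Thus $g_1-I$ is nilpotent and $g_2-I$ is invertible, which proves the claim.

For $h\in H$, the set $hYh^{-1}$ lies in $BH$ because $B$ normalizes $H$. Each of its elements $g$ has $1$ as an eigenvalue and satisfies $D(g)=(hW,hW')$. This pair determines the coset $hC$. So as $h$ runs through representatives of $H/C$, the sets $hYh^{-1}$ are disjoint, and together they have $[H:C]\,|Y|\geq|H|/(4^{n^2}\ell)$ elements.
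\end{proof}

\section{Proof of Proposition~\ref{P:key}}\label{S:proof}

Fix $L$ and $\beta$ as in the proposition. Let $N\geq2$ be an integer divisible by $[L:K]$ and by the orders of the finitely many roots of unity of degree at most $n^2$ over $\QQ$.

\subsection{Eigenvalues of Frobenius}\label{SS:Frobenius}
Let $\p$ be a prime of $K$ at which $A$ has good reduction. By Weil's theorem, there is a monic polynomial $P_\p\in\ZZ[x]$ of degree $n$ with the following two properties. For each $\ell$ with $\p\nmid\ell$, the representation $\rho_\ell$ is unramified at $\p$ and $\rho_\ell(\Frob_\p)$ has characteristic polynomial $P_\p\bmod\ell$. For each complex root $\gamma$ of $P_\p$, the product $\gamma\bar\gamma$ is the cardinality of the residue field of $\p$.

Let $\calP$ be the set of primes $\p\nmid N$ of good reduction that are unramified in $L$ and whose Frobenius class in $\Gal(L/K)$ contains $\beta|_L$. It is non-empty by Chebotarev's theorem. Define $m$ to be the least multiplicity of a root of any $P_\p$ with $\p\in\calP$.

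\begin{lemma}\label{L:multiplicity}
For every prime $\ell$ and every $\sigma\in\beta\Gal_L$, all eigenvalues of $\rho_\ell(\sigma)$ have multiplicity at least $m$.
\end{lemma}

\begin{proof}
By Chebotarev's theorem for $L(A[\ell])/K$, the characteristic polynomial of $\rho_\ell(\sigma)$ is $P_\p\bmod\ell$ for some $\p\in\calP$. Factor $P_\p$ into linear factors over the algebraic integers and reduce modulo a prime above $\ell$. Distinct roots may become equal, but this only increases multiplicities.
\end{proof}

\subsection{Proof of Proposition~\ref{P:key}}
Choose $\frakq\in\calP$ such that $P_\frakq$ has a root $\alpha$ of multiplicity $m$. Let $p$ and $q$ be the characteristic and cardinality of the residue field of $\frakq$, and let $F\subseteq\CC$ be the splitting field of $P_\frakq$ over $\QQ$. The next lemma, proved in \S\ref{SS:power}, supplies the set $\calS$.

\begin{lemma}\label{L:power}
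There is a set $\calS$ of primes with $\sum_{\ell\in\calS}1/\ell=\infty$ and the following property. For each $\ell\in\calS$, there are a prime $\lambda$ of $F$ above $\ell$ and a positive integer $k\equiv1\pmod N$ such that $\alpha^k\equiv1\pmod\lambda$, while $\gamma^k\not\equiv1\pmod\lambda$ for every root $\gamma\neq\alpha$ of $P_\frakq$.
\end{lemma}

Discard $p$ and the primes $\ell\leq n$ from $\calS$. Since $\frakq\in\calP$, some Frobenius element $\phi\in\Gal_K$ at $\frakq$ lies in $\beta\Gal_L$. Given $\ell\in\calS$, take $\lambda$ and $k$ as in the lemma and set
\[
H=\rho_\ell(\Gal_L)\quad\text{and}\quad B=\rho_\ell(\phi^k).
\]
The matrix $B$ normalizes $H$ because $L/K$ is Galois, and $BH=\rho_\ell(\beta\Gal_L)$ because $k\equiv1\pmod{[L:K]}$. Hypothesis (a) of Theorem~\ref{T:counting} holds by Lemma~\ref{L:multiplicity}. The eigenvalues of $B$ are the residues $\gamma^k\bmod\lambda$, where $\gamma$ runs over the roots of $P_\frakq$ with multiplicity, so hypothesis (b) holds as well. Theorem~\ref{T:counting} now gives the inequality of Proposition~\ref{P:key}. \qed

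\subsection{Proof of Lemma~\ref{L:power}}\label{SS:power}
Let $\Gamma$ be the set of roots $\gamma$ of $P_\frakq$ for which $\gamma/\alpha$ is not a root of unity. We look for primes modulo which $\alpha$ has order prime to $N$ and no element of $\Gamma$ does.

We start with two degree estimates. For a power $R$ of $N$, let $\mu_R$ be the group of $R$-th roots of unity and put $F_R=F(\mu_R,\alpha^{1/R})$. We claim that
\begin{equation}\label{E:degrees}
[F_R:F]\gg R^2\qquad\text{and}\qquad[F_R(\gamma^{1/R}):F]\gg R^3\quad\text{for }\gamma\in\Gamma,
\end{equation}
with implied constants independent of $R$. We have $[F(\mu_R):F]\gg R$, since $\varphi(R)=R\,\varphi(N)/N$. By Kummer theory, it remains to show that in $F(\mu_R)^\times$ modulo $R$-th powers, $\alpha$ has order $\gg R$ and $\langle\alpha,\gamma\rangle$ has order $\gg R^2$. As $p\nmid N$, the extension $F(\mu_R)/F$ is unramified above $p$. So the $\ZZ$-valued valuations of $F$ above $p$ extend to $\ZZ$-valued valuations of $F(\mu_R)$, and these vanish modulo $R$ on $R$-th powers.

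The number $\alpha$ is a non-unit dividing $q$, so $w(\alpha)>0$ for some valuation $w$ above $p$. Its order is then at least $R/w(\alpha)$. For $\gamma\in\Gamma$, all conjugates of $\gamma/\alpha$ have absolute value $1$, so $\gamma/\alpha$ is not an algebraic integer by Kronecker's theorem. Hence $0\leq v(\gamma)<v(\alpha)\leq v(q)$ for some valuation $v$ of $F$, necessarily above $p$. Let $\bar v$ be the valuation $x\mapsto v(\bar x)$. The vectors $(v(\alpha),\bar v(\alpha))$ and $(v(\gamma),\bar v(\gamma))$ are distinct and have the same non-zero coordinate sum $v(q)$, so they generate a subgroup of some finite index $\Delta$ in $\ZZ^2$. Its image in $(\ZZ/R\ZZ)^2$ has order at least $R^2/\Delta$. This proves \eqref{E:degrees}.

Now let $Q=N^a$ with $a\geq1$. Fix a $Q^2$-th root of $\alpha$ and put $E=F(\mu_Q,\alpha^{1/Q^2})$, so that $[E:F]\leq Q^3$. Consider the following Galois extensions of $E$, whose number does not depend on $a$:
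\begin{equation}\label{E:fields}
E(\mu_{Qr^a})\quad\text{for primes }r\mid N,\qquad\qquad E(\gamma^{1/Q})\quad\text{for }\gamma\in\Gamma.
\end{equation}
Adjoining the missing roots shows that
\[
[F_{Q^2}:E(\mu_{Qr^a})]\leq Q/r^a\qquad\text{and}\qquad[F_{Q^2}(\gamma^{1/Q^2}):E(\gamma^{1/Q})]\leq Q^2.
\]
So \eqref{E:degrees} with $R=Q^2$ gives $[E(\mu_{Qr^a}):E]\gg r^a$ and $[E(\gamma^{1/Q}):E]\gg Q$. We may therefore fix $a$ so large that the reciprocals of the degrees over $E$ of the fields \eqref{E:fields} have sum less than $1$.

By Chebotarev's theorem, the primes $\lambda\nmid Np$ of $E$ that have degree one over $\QQ$ and split completely in none of the fields \eqref{E:fields} then have positive density. Let $\calS$ be the set of rational primes below them. At most $[E:\QQ]$ primes of $E$ lie above each $\ell$, so $\sum_{\ell\in\calS}1/\ell=\infty$.

Take such a prime $\lambda$, with residue field $\FF_\ell$. The roots of $P_\frakq$ divide $q$, so they are units at $\lambda$. We have $Q\mid\ell-1$ since $\mu_Q\subseteq E$. For each prime $r\mid N$ we have $Qr^a\nmid\ell-1$, since $\lambda$ does not split completely in $E(\mu_{Qr^a})$. The $r$-part of $\ell-1$ thus divides $Q^2$. As $\alpha$ is a $Q^2$-th power modulo $\lambda$, its order in $\FF_\ell^\times$ is prime to $N$. Let $k$ be a positive multiple of this order with $k\equiv1\pmod N$. Then $\alpha^k\equiv1\pmod\lambda$.

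Finally, let $\gamma\neq\alpha$ be a root of $P_\frakq$. Suppose first that $\gamma\in\Gamma$. If $\gamma^k\equiv1\pmod\lambda$, then $\gamma$ is a $Q$-th power modulo $\lambda$, because $k$ is prime to $Q$. By Hensel's lemma $\lambda$ then splits completely in $E(\gamma^{1/Q})$, contrary to its choice. Suppose next that $\gamma\notin\Gamma$. Then $\zeta=\gamma/\alpha\neq1$ is a root of unity of degree at most $n^2$, so $\zeta^N=1$. Since $\lambda\nmid N$, we get $\gamma^k\equiv\zeta^k=\zeta\not\equiv1\pmod\lambda$. The integer $k$ and the prime of $F$ below $\lambda$ are therefore as required. \qed

\begin{remark}
Lemma~\ref{L:power} serves only to avoid Serre's theorem on homotheties, which is part of the input to \cite{Zyw16}. That theorem gives an integer $c\geq1$ such that $\rho_\ell(\Gal_L)$ contains the $c$-th powers of all non-zero scalars for large $\ell$. A reader who grants it can skip \S\ref{SS:power}: let $\calS$ consist of the large primes that split completely in the splitting field of $P_\frakq(x^c)$, and take $B=(\alpha\bmod\lambda)^{-1}\rho_\ell(\phi)$ for any prime $\lambda$ of $F$ above $\ell$.
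\end{remark}

\end{document}
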